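\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Qd}{\mathrm{Qd}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[A stable form of the rank conjecture]{A Stable Form of the Rank Conjecture for Free Actions on Products of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank conjecture of Benson and Carlson predicts that a finite group of rank $r$ acts freely on a homotopy product of $r$ spheres. We prove that this is stably true for every finite group $G$: if $A$ is an abelian $p$-group of large enough rank, then $G\times A$ acts freely and smoothly on a product of exactly $\rk(G\times A)$ spheres. We prove the corresponding statement for all large direct powers of a regular $p$-group, or of a unitriangular group over a finite field. For the subgroups of the direct powers of a fixed regular $p$-group, we obtain the predicted number of spheres up to an additive constant.

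{\it 2020} MSC: 57S17, 57S25, 55S91, 20D15
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of spheres that a finite group needs in order to act freely on their product. We fix a prime $p$. For a finite group $G$ we write $\rk_p(G)$ for the largest $r$ such that $G$ contains $(\mathbb{Z}/p)^r$, and $\rk(G)$ for the maximum of these numbers over all primes. We let $h(G)$ be the least $k$ such that $G$ acts freely on a finite CW-complex homotopy equivalent to a product of $k$ spheres of positive dimension. The rank conjecture of Benson and Carlson \cite{bc} is the equality $h(G)=\rk(G)$.

The actions that we construct are of a more restrictive kind. We will say that $G$ \emph{acts freely on $k$ spheres} if it has a free smooth action on a product of $k$ standard odd-dimensional spheres that is trivial on integral homology. This implies $h(G)\leq k$.

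For a finite $p$-group $P$, let $\Omega(P)$ be the subgroup generated by the elements of order $p$, and define $a(P)$ by
$$p^{a(P)}=\max\{\,|B| : B \text{ is an abelian subgroup of }\Omega(P)\,\}.$$
Both $a$ and $\rk$ are additive on direct products of $p$-groups. They agree on $P$ if $\Omega(P)$ has exponent $p$. This is the case for every regular $p$-group, and so for every $p$-group of class less than $p$ \cite[III.10]{h}. They also agree on the group of upper unitriangular $d\times d$ matrices over any finite field $\mathbb{F}_q$: its abelian subgroups have order at most $q^{\lfloor d^2/4\rfloor}$ by Schur's bound \cite{jac}, and an elementary abelian corner block has this order. Our results are the following three theorems.

\begin{theorem}\label{thm:stable}
Let $G$ be a finite group with a faithful complex representation of degree $d$, and let $A$ be a finite abelian $p$-group of rank at least $d$. Then $G\times A$ acts freely on $\rk(G\times A)$ spheres. If $p=2$, then $h(G\times A)=\rk(G\times A)$.
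\end{theorem}

\begin{theorem}\label{thm:power}
Let $n\geq 2$, and let $P=P_1\times\cdots\times P_m$, where the $P_i$ are non-trivial finite $p$-groups with $|\Omega(P_i)|\leq p^n$. If $m\geq 300n^7$, then $P$ acts freely on $a(P)$ spheres. If in addition $a(P_i)=\rk(P_i)$ for all $i$, then $P$ acts freely on $\rk(P)$ spheres, and for $p=2$ we have $h(P)=\rk(P)$.
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $n\geq 2$, and let $G$ be a subgroup of a direct product of finitely many finite $p$-groups $P_i$ with $|\Omega(P_i)|\leq p^n$. Then $G$ acts freely on at most $a(G)+24n^5$ spheres. If each $\Omega(P_i)$ has exponent $p$, this number is $\rk(G)+24n^5$.
\end{theorem}

The existence of the predicted actions is due to Swan \cite{s} in rank one, and to Adem and Smith \cite{as} for $p$-groups of rank two. Jackson \cite{j1} showed that in rank two every system of stable characters of the Sylow subgroups comes from a vector bundle over $BG$. He went on to treat all $\Qd(p)$-free groups of rank two \cite{j2}, where $\Qd(p)=(\mathbb{Z}/p)^2\rtimes SL_2(p)$. Klaus \cite{k} treated $p$-groups of rank three for odd $p$. In higher rank the results known to us need special structure. One can start from an action with abelian isotropy \cite{k,uy1}, which covers $p$-groups of class two, or from a representation of small fixity \cite{adu,uy2}. Every finite group acts freely and homologically trivially on some product of spheres \cite{uy2,d}, but the number of spheres obtained is not governed by the rank. The lower bounds at $p=2$ in Theorems \ref{thm:stable} and \ref{thm:power} are VandeBogert's \cite[Corollary D]{v}: if $(\mathbb{Z}/2)^r$ acts freely on a finite complex homotopy equivalent to a product of $k$ spheres, then $r\leq k$.

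Theorem \ref{thm:stable} is of most interest when $p$ divides $|G|$. For instance, for odd $p$ it shows that $\Qd(p)\times(\mathbb{Z}/p)^{p^2-1}$ acts freely on $p^2+1$ spheres. It says nothing about $\Qd(p)$ itself, the test case discussed in \cite{hy}, and we make no claim about the conjecture for arbitrary groups without stabilization. We also prove no lower bound at odd primes.

As in \cite{as,k,uy1,uy2}, we add one sphere at a time by means of a character. The new point is that a sphere which makes a central element act freely can also be used to remove commutators from the isotropy groups. The spheres that must be spent on the center then leave isotropy that is abelian, or nearly so.

\section{Isotropy families and characters}\label{sec:char}

We begin by reducing the construction of actions to a problem about class functions. For a $G$-space $M$, let $\F(M)$ be the family of subgroups of $G$ that fix a point of $M$.

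\begin{definition}
Let $\F$ be a family of subgroups of $G$, and let $\chi$ be a rational linear combination of complex characters of $G$. We say that $\chi$ is \emph{$\F$-positive} if $\chi(1)>0$ and $\langle\chi,\psi\rangle_H\geq 0$ for all $H\in\F$ and $\psi\in\Irr(H)$. In this case we put
$$\F_\chi=\{H\in\F : \langle\chi,1\rangle_H>0\}.$$
\end{definition}

\begin{theorem}\label{thm:step}
Let $M$ be a closed smooth $G$-manifold whose integral homology is torsion-free with trivial $G$-action. If $\chi$ is $\F(M)$-positive, then for some odd $N$ there is a smooth, homologically trivial action of $G$ on $M\times S^N$ with
$$\F(M\times S^N)=\F(M)_\chi.$$
\end{theorem}

The analogue for finite complexes is proved with spherical fibrations in \cite{k,uy2}. We prove the smooth statement in the next two sections. Its first application will finish each of our constructions. The characters it uses are of the kind that Klaus \cite{k} and \"Unl\"u and Yal\c{c}\i n \cite{uy1} use for abelian isotropy.

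\begin{lemma}\label{lem:finish}
Let $G$ act smoothly and homologically trivially on a product $M$ of $m\geq 0$ odd-dimensional spheres. Let $S\subseteq G$ be closed under conjugation and under taking powers. Suppose that for every $H\in\F(M)$ the set $H\cap S$ is a $p$-subgroup of order at most $p^s$, which is non-trivial if $H$ is. Then $G$ acts freely on $m+s$ spheres.
\end{lemma}

\begin{proof}
If $s=0$, the action on $M$ is free. Otherwise let $\chi=p^s\mathbf{1}_{\{1\}}-\mathbf{1}_S$, where $\mathbf{1}_S$ is the indicator function of $S$. This class function has rational values and is constant on the generators of each cyclic subgroup. It is therefore a rational combination of characters, and $\chi(1)>0$. If $H\in\F(M)$ and $\psi\in\Irr(H)$ is afforded by $U$, then
$$|H|\,\langle\chi,\psi\rangle_H=p^s\dim U-|H\cap S|\dim U^{H\cap S}\geq 0.$$
For $\psi=1$ the right side is positive exactly when $|H\cap S|\leq p^{s-1}$. So Theorem \ref{thm:step} replaces $(m,s)$ by $(m+1,s-1)$, and the lemma follows by induction.
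\end{proof}

\section{Obstruction theory}\label{sec:obs}

Fix $M$ and $\chi$ as in Theorem \ref{thm:step}, and write $\F=\F(M)$. After multiplying $\chi$ by a positive integer, we may assume that it is the character of $V-W$, where $V$ and $W$ are unitary representations of $G$ that both contain the regular representation. Let $Y_k$ be the manifold of linear isometric embeddings $W^k\rightarrow V^k$, on which $G$ acts by conjugation. We want a $G$-map $M\rightarrow Y_k$ for some $k$.

For $H\in\F$ and $\psi\in\Irr(H)$, afforded by $U_\psi$, put $V_\psi=\Hom_H(U_\psi,V)$ and $W_\psi=\Hom_H(U_\psi,W)$. These spaces are non-zero, and their dimensions differ by $\langle\chi,\psi\rangle_H$. A point $y\in Y_k^H$ is the same as a collection of isometric embeddings $y_\psi:W_\psi^k\rightarrow V_\psi^k$, so $Y_k^H$ is a product of complex Stiefel manifolds. Let
$$I(H)=\{\psi\in\Irr(H) : \langle\chi,\psi\rangle_H=0\}.$$
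The factor belonging to $\psi$ is $2k$-connected if $\psi\notin I(H)$. It is a copy of some $U(N)$ with $N\geq k$ if $\psi\in I(H)$.

By Bott's theorem \cite{b}, for $j<2N$ the group $\pi_j(U(N))$ is zero if $j$ is even and infinite cyclic if $j$ is odd, and it maps isomorphically to $\pi_j(U(N+1))$. For odd $j$ the closed bi-invariant form $\tr((g^{-1}dg)^j)$ has a non-zero integral $c_j$ over a generator (see \cite{bs}). We choose the generators compatibly, so that $c_j$ does not depend on $N$. For $\psi\in I(H)$ we define a closed $j$-form on $Y_k^H$ by
$$\omega_\psi=c_j^{-1}\,\tr\big((y_\psi^{-1}dy_\psi)^j\big).$$
The preceding remarks give the following lemma.

\begin{lemma}\label{lem:pi}
For $H\in\F$ the space $Y_k^H$ is non-empty, connected and simple. Let $0<j<2k$. If $j$ is even, then $\pi_j(Y_k^H)=0$. If $j$ is odd, integration of the forms $\omega_\psi$ gives an isomorphism $\pi_j(Y_k^H)\cong\mathbb{Z}^{I(H)}$.
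\end{lemma}

The forms $\omega_\psi$ are permuted by the action of $G$. They are also compatible with restriction, and it will be essential that this holds for the forms themselves and not only for their cohomology classes.

\begin{lemma}\label{lem:forms}
Let $K\subseteq H\in\F$ and $\varphi\in I(K)$. On $Y_k^H$ we have
$$\omega_\varphi=\sum_{\psi\in I(H)}\langle\psi,\varphi\rangle_K\,\omega_\psi.$$
\end{lemma}

\begin{proof}
In the equation $0=\langle\chi,\varphi\rangle_K=\sum_\psi\langle\chi,\psi\rangle_H\langle\psi,\varphi\rangle_K$ all terms are non-negative. Hence every $\psi\in\Irr(H)$ with $\langle\psi,\varphi\rangle_K>0$ lies in $I(H)$. For $y\in Y_k^H$ the map $y_\varphi$ is the direct sum, over these $\psi$, of $\langle\psi,\varphi\rangle_K$ copies of $y_\psi$. The trace is additive on direct sums.
\end{proof}

Choose a finite $G$-triangulation of $M$ in which the stabilizer $G_\sigma$ of each simplex $\sigma$ fixes it pointwise \cite{i}. Let $C^j$ be the group of functions $u$ that assign to each oriented $j$-simplex $\sigma$ an element $u(\sigma)\in\mathbb{Z}^{I(G_\sigma)}$, that change sign with the orientation, and that commute with the action of $G$. Define $\delta:C^j\rightarrow C^{j+1}$ by
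$$(\delta u)(\tau)_\varphi=\sum_{\sigma}\ \sum_{\psi\in I(G_\sigma)}\langle\psi,\varphi\rangle_{G_\tau}\,u(\sigma)_\psi,$$
where $\sigma$ runs over the $j$-faces of $\tau$ with the boundary orientation. These groups are free abelian of finite rank and do not depend on $k$. By Lemmas \ref{lem:pi} and \ref{lem:forms}, they form the Bredon cochain complex of $M$ with coefficients $H\mapsto\pi_j(Y_k^H)$, for any odd $j<2k$. Equivariant obstruction theory therefore takes the following form.

\begin{proposition}[Bredon {\cite[Chapter II]{br}}]\label{prop:obs}
Let $j<2k$, and let $f$ be a $G$-map from the $j$-skeleton $M^{(j)}$ to $Y_k$. If $j$ is even, then $f$ extends to a $G$-map on $M^{(j+1)}$. If $j$ is odd, let $o(f)\in C^{j+1}$ assign to $\tau$ the class of $f|_{\partial\tau}$ in $\pi_j(Y_k^{G_\tau})$. If $o(f)\in\delta C^j$, then there is a $G$-map $M^{(j+1)}\rightarrow Y_k$.
\end{proposition}

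\section{Vanishing obstruction classes}

The cohomology of $C^*$ need not be finite. We will show that the obstruction classes nevertheless have finite order. They can then be removed by taking direct sums, as in the work of L\"uck and Oliver \cite{lo}.

We first note that $Y_k$ is a smooth equivariant retract of the open set of injective maps in $\Hom(W^k,V^k)$, by $y\mapsto y(y^*y)^{-1/2}$. By approximating, averaging over $G$ and retracting, we can replace a $G$-map $M\rightarrow Y_k$ by a smooth one. In the same way, using polynomials in the barycentric coordinates, we can replace a $G$-map $M^{(j)}\rightarrow Y_k$ by one that is smooth on each closed simplex.

\begin{proposition}\label{prop:map}
There is a smooth $G$-map $M\rightarrow Y_k$ for some $k$ with $2k>\dim M$.
\end{proposition}

\begin{proof}
Take $k$ with $2k>\dim M$. By Lemma \ref{lem:pi} there is a $G$-map $M^{(0)}\rightarrow Y_k$. Suppose that $f:M^{(j)}\rightarrow Y_k$ is a $G$-map with $j<\dim M$. It is enough to find a $G$-map $M^{(j+1)}\rightarrow Y_{k\ell}$ for some $\ell\geq 1$. By Proposition \ref{prop:obs} we may assume that $j$ is odd, and we may take $f$ to be smooth on each simplex.

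Define $u\in C^j\otimes\mathbb{C}$ by $u(\sigma)_\psi=\int_\sigma f^*\omega_\psi$. Lemma \ref{lem:forms} gives
$$(\delta u)(\tau)_\varphi=\int_{\partial\tau}f^*\omega_\varphi=o(f)(\tau)_\varphi.$$
A system of linear equations with integer coefficients that has a complex solution has a rational one. So $\ell\, o(f)\in\delta C^j$ for some $\ell\geq 1$. The direct sum $f^{\oplus\ell}:M^{(j)}\rightarrow Y_{k\ell}$ has $o(f^{\oplus\ell})=\ell\, o(f)$, and Proposition \ref{prop:obs} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $f:M\rightarrow Y_k$ be as in Proposition \ref{prop:map}. The orthogonal complements of the subspaces $f(x)W^k\subseteq V^k$ form a smooth unitary $G$-vector bundle $\xi$ over $M$. Its fiber at $x$ affords the character $k\chi$ of $G_x$, so its sphere bundle satisfies $\F(S(\xi))=\F_\chi$.

Since $\chi(1)>0$, the manifold $Y_k$ is $2k$-connected. Hence $f$ is null-homotopic when the action is forgotten, and $S(\xi)$ is diffeomorphic to $M\times S^N$ with $N=2k\chi(1)-1$. The Gysin sequence
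$$0\rightarrow H_{*-N}(M)\rightarrow H_*(S(\xi))\rightarrow H_*(M)\rightarrow 0$$
is equivariant because $G$ preserves the orientation of $\xi$. Thus $(g-1)^2=0$ on $H_*(S(\xi))$ for each $g\in G$. This group is torsion-free and $g$ has finite order, so $g$ acts trivially.
\end{proof}

\section{Finite groups, part I}\label{sec:one}

We can now prove Theorem \ref{thm:stable}. The isotropy family that we reach first is that of $G\times A$ acting on a unitary group, with $G$ multiplying on the left and $A$ on the right. The argument is a two-sided version of the use of fixity in \cite{adu,uy2}.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $m=\rk(A)$. Choose linear characters $\zeta_1,\ldots,\zeta_m$ of $A$ whose sum is faithful. Since $m\geq d$, there is a faithful character $\rho$ of $G$ of degree $m$. We regard all of these as characters of $G\times A$. For $0\leq j\leq m$, let $\F_j$ be the family of subgroups of $G\times A$ on which $\rho-\zeta_1-\cdots-\zeta_j$ is a character or zero. Thus $\F_0$ is the isotropy family of a point. For $1\leq j\leq m$ the virtual character
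$$\chi_j=(\rho-\zeta_1-\cdots-\zeta_{j-1})\,\overline{\zeta_j}$$
is $\F_{j-1}$-positive, and $(\F_{j-1})_{\chi_j}=\F_j$. Applying Theorem \ref{thm:step} $m$ times gives an action on a product $M$ of $m$ spheres with $\F(M)=\F_m$.

Let $H\in\F_m$. The characters $\rho$ and $\zeta_1+\cdots+\zeta_m$ agree on $H$, and their kernels in $H$ are $H\cap A$ and $H\cap G$. These two subgroups are therefore equal, and so both are trivial. It follows that $H$ embeds in both $G$ and $A$. Hence $H$ is an abelian $p$-group of rank at most $\rk_p(G)$. Lemma \ref{lem:finish}, with $S=\{g: g^p=1\}$, shows that $G\times A$ acts freely on $m+\rk_p(G)$ spheres.

This number is $\rk_p(G\times A)$. It is also $\rk(G\times A)$, because $G\subseteq U(m)$ implies $\rk(G)\leq m$. For $p=2$ the reverse inequality for $h$ is the theorem of \cite{v} quoted in the introduction.
\end{proof}

In the other two theorems the center may have only one generator for each direct factor, and this is too little for the argument just given. We will instead arrange for the isotropy to be nearly abelian.

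For the rest of the paper $n\geq 2$ and $e=24n^5$. We let $P=P_1\times\cdots\times P_m$, where the $P_i$ are non-trivial finite $p$-groups and $Q_i=\Omega(P_i)$ has order at most $p^n$. We let $Z_i$ be a central subgroup of $P_i$ of order $p$, and we put $Q=\prod Q_i=\Omega(P)$ and $Z=\prod Z_i$. By a \emph{linear action on $m$ spheres} we mean the diagonal action on the product of the unit spheres of $m$ unitary representations. Such an action is homologically trivial.

\begin{proposition}\label{prop:near}
If $m\geq n^2$, then $P$ has a linear action on $m$ spheres with the following property. Every subgroup $H\subseteq Q$ that fixes a point satisfies $H\cap Z=1$ and has an abelian subgroup of index at most $p^e$.
\end{proposition}

\begin{proposition}\label{prop:exact}
If $m\geq 300n^7$, then $P$ has a linear action on $m$ spheres such that every subgroup $H\subseteq Q$ that fixes a point has order at most $p^{a(P)-m}$.
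\end{proposition}

These will be proved in the next two sections. Assuming them, we deduce the remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Apply Lemma \ref{lem:finish} to the action of Proposition \ref{prop:exact}, with $S=Q$ and $s=a(P)-m$. The last sentence of the theorem follows from the additivity of $a$ and $\rk$, and from \cite{v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We may assume that $G\neq 1$. Discard factors of the product as long as $G$ still embeds, and replace each remaining factor by the image of $G$ in it. This preserves the bound on $|\Omega(P_i)|$. Now $G\cap P_i$ is a non-trivial normal subgroup of $P_i$ for each $i$, so we can choose $Z_i$ inside it. Then $Z\subseteq\Omega(G)\subseteq Q$.

If $m<n^2$, then $|\Omega(G)|\leq p^{n^3}$. Lemma \ref{lem:finish}, applied to a point with $S=\Omega(G)$, gives a free action on $n^3\leq e$ spheres.

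If $m\geq n^2$, restrict the action of Proposition \ref{prop:near} to $G$. Let $H\subseteq\Omega(G)$ fix a point, and let $K\subseteq H$ be abelian of index at most $p^e$. Then $KZ$ is an abelian subgroup of $\Omega(G)$ of order $p^m|K|$. Hence $|H|\leq p^{a(G)-m+e}$, and Lemma \ref{lem:finish} gives a free action on $a(G)+e$ spheres. Finally, if $Q$ has exponent $p$, then $a(G)=\rk(G)$.
\end{proof}

\section{Subgroups of linear growth}

This section gives a criterion for a subgroup of $Q$ to be nearly abelian. For $T\subseteq\{1,\ldots,m\}$ we write $\pi_T$ for the projection of $Q$ onto $\prod_{i\in T}Q_i$.

\begin{lemma}\label{lem:growth}
Let $c$ be a positive integer and let $t=2c+2n+1$. Let $H$ be a subgroup of $Q$ in which any $t$ elements generate a group of order at most $p^{ct}$. Then $H$ has an abelian subgroup of index at most $p^{nct}$.
\end{lemma}

\begin{proof}
Consider the sets $T$ for which there are $h_1,\ldots,h_t\in H$ with
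$$|\pi_T\langle h_1,\ldots,h_t\rangle|\geq p^{|T|}.$$
The empty set is one of them, and each has at most $ct$ elements. Let $T$ be a maximal such set, with corresponding elements $h_1,\ldots,h_t$. The subgroup $H\cap\ker\pi_T$ has index at most $p^{nct}$, and we claim that it is abelian. If not, it contains elements $u$ and $v$ with $[u_i,v_i]\neq 1$ in some coordinate $i\notin T$.

The $i$th coordinates of $h_1,\ldots,h_t$ generate a group of order at most $p^n$. After reordering, the last $n$ of them generate this group. Multiplying each of $h_1,\ldots,h_{t-n}$ by a word in the last $n$ elements, we may assume that $h_1,\ldots,h_{t-n}$ have trivial $i$th coordinate. This does not change $\langle h_1,\ldots,h_t\rangle$.

The number of commutators $[h_\alpha,h_\beta]$ with $\alpha<\beta\leq t-n$ is
$$\binom{t-n}{2}=(t-n)\Big(c+\frac{n}{2}\Big)>(t-n)c+nc=ct.$$
They lie in a group of order at most $p^{ct}$, so one of them lies in the subgroup generated by the others. We therefore have a relation $[h_\alpha,h_\beta]\,w=1$, where $w$ is a word in the other commutators on this list.

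Now replace $h_\alpha$ by $h_\alpha u$ and $h_\beta$ by $h_\beta v$, and let $g$ be the new value of the left side of the relation. The images of the generators under $\pi_T$ have not changed, so $\pi_T(g)=1$. Each commutator in $w$ involves a generator whose $i$th coordinate is still trivial, so $g_i=[u_i,v_i]\neq 1$. The new elements thus generate a group whose image under $\pi_{T\cup\{i\}}$ has order at least $p^{|T|+1}$. This contradicts the maximality of $T$.
\end{proof}

\section{Finite groups, part II}

We will choose the $m$ representations at random. The counting follows the pattern of the Gilbert--Varshamov bound for codes and of Ol'shanskii's construction of $p$-groups with small abelian subgroups \cite{o}. Assume from now on that $m\geq n^2$.

For each $i$ choose normal subgroups of $P_i$,
$$1=Q_{i,0}\subseteq Q_{i,1}=Z_i\subseteq Q_{i,2}\subseteq\cdots\subseteq Q_{i,n}=Q_i,$$
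with successive quotients of order $1$ or $p$. Choose homomorphisms $\lambda_{i,l}:Q_{i,l}\rightarrow\mathbb{F}_p$ with kernel $Q_{i,l-1}$. They are invariant under conjugation by $P_i$. Put $Q(l)=\prod_iQ_{i,l}$, and let
$$\lambda_l=(\lambda_{1,l},\ldots,\lambda_{m,l}):Q(l)\rightarrow\mathbb{F}_p^m.$$
The kernel of $\lambda_l$ is $Q(l-1)$, and $Q(1)=Z$.

Since $\lfloor m/(n-1)\rfloor\geq m/n$, we can assign to each $j\in\{1,\ldots,m\}$ a level $l(j)\in\{2,\ldots,n\}$ so that every level is used at least $m/n$ times. Given coefficients $b_{ji}\in\mathbb{F}_p$ for $i\neq j$, define
$$N_j=Z_j\times\prod_{i\neq j}Q_{i,l(j)},\qquad
\mu_j(g)=\lambda_{j,1}(g_j)+\sum_{i\neq j}b_{ji}\,\lambda_{i,l(j)}(g_i).$$
Then $N_j$ is normal in $P$, and $\mu_j:N_j\rightarrow\mathbb{F}_p$ is a $P$-invariant homomorphism. Let $V_j$ be the representation of $P$ induced from the character $\exp(2\pi\sqrt{-1}\,\mu_j/p)$ of $N_j$. By invariance, $N_j$ acts on all of $V_j$ through this character. Our linear action is the one on $S(V_1)\times\cdots\times S(V_m)$.

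\begin{definition}
A subgroup $H\subseteq Q$ is \emph{admissible} if $\mu_j$ vanishes on $H\cap N_j$ for every $j$. The \emph{weight} of an element of $Q$ is the number of its non-trivial coordinates.
\end{definition}

A subgroup of $Q$ that fixes a point of the product of spheres is admissible, and subgroups of admissible groups are admissible. For $z\in Z$ we have $\mu_j(z)=\lambda_{j,1}(z_j)$, because $l(j)\geq 2$. So every admissible subgroup meets $Z$ trivially. We now take the $b_{ji}$ to be independent and uniformly distributed.

\begin{lemma}\label{lem:random1}
With probability greater than $1/2$, every admissible subgroup has an abelian subgroup of index at most $p^e$.
\end{lemma}

\begin{proof}
Fix a subgroup $K\subseteq Q$ of order $p^\kappa$ with $K\cap Z=1$. Let $\kappa_l$ be the dimension of $\lambda_l(K\cap Q(l))$, so that $\kappa=\kappa_2+\cdots+\kappa_n$. Suppose that $l(j)=l$. The elements of $K\cap Q(l)$ with trivial $j$th coordinate lie in $N_j$ and form a subgroup of index at most $p^n$ in $K\cap Q(l)$. Their image under $\lambda_l$ has dimension at least $\kappa_l-n$. If $K$ is admissible, the vector $(b_{ji})_{i\neq j}$ annihilates this image. These events are independent for different $j$, so the probability that $K$ is admissible is at most
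$$\prod_{l=2}^n p^{-(m/n)\max(\kappa_l-n,\,0)}\leq p^{-(m/n)(\kappa-n^2)}.$$

Let $c=3n^2$ and $t=2c+2n+1\leq 8n^2$. If $\kappa>ct$, the bound above is less than $p^{-2nmt}$. There are at most $p^{nmt}$ sequences of $t$ elements of $Q$. So the probability that some $t$ elements generate an admissible subgroup of order greater than $p^{ct}$ is less than $p^{-nmt}<1/2$. When this does not happen, Lemma \ref{lem:growth} applies to every admissible subgroup, and $nct\leq 24n^5=e$.
\end{proof}

Any choice of coefficients satisfying Lemma \ref{lem:random1} proves Proposition \ref{prop:near}. To remove the error term $e$, we also need to exclude elements of small weight.

\begin{lemma}\label{lem:random2}
If $m\geq 300n^7$, then with probability greater than $1/2$ no admissible subgroup contains a non-trivial element of weight at most $e$.
\end{lemma}

\begin{proof}
We need only consider elements $g\in Q\setminus Z$ of weight at most $e$. Let $l\geq 2$ be least such that $g\in Q(l)$, so that $\lambda_l(g)\neq 0$. There are at least $m/n-e$ indices $j$ with $l(j)=l$ and $g_j=1$. For these $j$ we have $g\in N_j$, and the values $\mu_j(g)$ are independent and uniformly distributed. Hence $\langle g\rangle$ is admissible with probability at most $p^{e-m/n}$.

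There are at most $(mp^n)^e$ elements of weight at most $e$. The probability of failure is therefore at most $p^{\,x-m/n}$, where $x=e(\log_2m+n+1)$. For $m=300n^7$ we have $\log_2m\leq 8n$, and so $x\leq 240n^6=4m/(5n)$. Since $x/m$ decreases as $m$ grows, the inequality $x\leq 4m/(5n)$ holds for all $m\geq 300n^7$. The probability of failure is thus at most $p^{-m/(5n)}<1/2$.
\end{proof}

The last step uses the fact that a commutator has no greater weight than either of its entries. Forney \cite{f} used this to show that non-abelian group codes have small minimum distance.

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Choose coefficients for which the conclusions of Lemmas \ref{lem:random1} and \ref{lem:random2} both hold. Write $a=a(P)$, and let $H$ be admissible. Since $H\cap Z=1$, we must show that $|HZ|\leq p^a$. Suppose that $|HZ|>p^a$.

Let $K\subseteq H$ be abelian of index at most $p^e$, and put $L=KZ$. Then $L$ is abelian and $|L|>p^{a-e}$. For each $i$ let $B_i$ be a maximal abelian subgroup of $Q_i$ that contains the projection of $L$, and let $B=\prod B_i$. We have $|B|\leq p^a$, so $|B:L|<p^e$. Adding factors one at a time, we find a set $T$ of fewer than $e$ coordinates such that $B=LB_T$, where $B_T=\prod_{i\in T}B_i$.

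For $i\notin T$ and $y\in B_i$ there is thus an element $y'\in B_T$ with $yy'\in L$. This has two consequences. First, $L$ projects onto $B_i$ for every $i\notin T$. Second, $L$ is generated by the elements $yy'$ together with $L\cap B_T$, and all of these have weight at most $e$.

Let $g\in L$ have weight at most $e$, and let $h\in H$. Since $L\subseteq HZ$ and $Z$ is central, $[h,g]$ lies in $H$. Its weight is at most $e$, so it is trivial by Lemma \ref{lem:random2}. Hence $H$ centralizes $L$. For $i\notin T$, the projection of $H$ to $Q_i$ then centralizes the maximal abelian subgroup $B_i$, and so lies in $B_i$. Every commutator of two elements of $H$ is therefore supported in $T$, and it is trivial by Lemma \ref{lem:random2}.

So $HZ$ is an abelian subgroup of $Q=\Omega(P)$, which contradicts $|HZ|>p^a$. This proves the proposition, and with it Theorem \ref{thm:power}.
\end{proof}

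\end{document}
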